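\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Jac}{Jac}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Superspecial Gushel--Mukai threefolds in characteristic $p\ge 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intermediate Jacobians of Gushel--Mukai threefolds form a locus of dimension $20$ in the moduli space $\mathcal{A}_{10}$ of principally polarised abelian varieties. In characteristic $p>0$, the supersingular locus of $\mathcal{A}_{10}$ has codimension $30$ and the superspecial locus has codimension $55$, so a dimension count does not predict that either is attained by such a threefold. In this paper we prove that superspecial Gushel--Mukai threefolds exist in every characteristic $p\ge5$. They belong to an explicit one-parameter family whose intermediate Jacobian is isogenous to the tenth power of a Legendre elliptic curve. As a consequence, the tenth power of every complex elliptic curve is isogenous to the intermediate Jacobian of a Gushel--Mukai threefold.
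\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and write $\mathcal{A}_g$ for the moduli space of $g$-dimensional principally polarised abelian varieties. An abelian variety over $k$ is \textit{supersingular} if it is isogenous to a product of supersingular elliptic curves, and \textit{superspecial} if it is isomorphic to one. These conditions define the smallest Newton stratum and the smallest Ekedahl--Oort stratum of $\mathcal{A}_g\otimes k$, of dimensions $\lfloor g^2/4\rfloor$ and $0$ respectively \cite{LiOort}. Given a class of varieties with a period map to $\mathcal{A}_g$, one can ask for which primes $p$ it has a supersingular or a superspecial member.

For curves this problem is classical. Superspecial curves of genus two exist for all $p\ge5$ by work of Ibukiyama, Katsura and Oort \cite{IKO}, and of genus three for all $p\ge3$ \cite{Oort}, while Ekedahl \cite{Ekedahl} bounded the genus in terms of $p$. From genus four onwards the period map is no longer dominant and the problem is open; see \cite{KHH,Ohashi} for partial results. Fano threefolds give a second source of period maps, through their intermediate Jacobians. For cubic threefolds, the period map was studied in positive characteristic by Achter \cite{Achter}.

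In this paper we consider \textit{Gushel--Mukai threefolds}, the smooth sections of the Grassmannian $\Gr(2,5)\subset\PP^9$ by two hyperplanes and a quadric. Their intermediate Jacobians have dimension $10$, and by Debarre, Iliev and Manivel \cite{DIM} they form a locus of dimension $20$ in the $55$-dimensional space $\mathcal{A}_{10}$. The expected dimension of its intersection with the supersingular locus is therefore $-10$, and with the superspecial locus it is $-35$. The closest earlier results we know are in characteristic zero. Debarre and Mongardi \cite{DM} found Gushel--Mukai threefolds whose intermediate Jacobian has an action of $\mathrm{PSL}_2(\F_{11})$, and Billi and Wawak \cite{BW} did the same for the alternating group $\mathfrak{A}_7$. These actions force complex multiplication by $\Q(\sqrt{-11})$ and $\Q(\sqrt{-7})$. Reducing these threefolds gives supersingular examples at the good primes which are inert in one of the two fields, a set of density $3/4$. No finite collection of examples with complex multiplication can account for all large primes, since their reductions are all ordinary at a set of primes of positive density.

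\subsection{Main Result}
We call a Gushel--Mukai threefold superspecial if its third crystalline cohomology group is, up to a Tate twist, the Dieudonn\'e module of a superspecial abelian variety (see Section~\ref{ss:superspecial}).

\begin{thm}\label{thm:main}
For every prime $p\ge5$ there exists a superspecial Gushel--Mukai threefold over $\overline{\F}_p$.
\end{thm}

The threefolds are explicit. Write $x_{ij}$ for the Pl\"ucker coordinates on $\Gr(2,5)$ and set
\[
\Delta(c)=c\,(c^2-1)(c^2+3c+1)(2c+1),\qquad \lambda(c)=-\frac{(1+c)^2}{c}.
\]
Whenever $\Delta(c)$ is invertible, we define $Y_c\subset\Gr(2,5)$ by the three equations
\begin{equation}\label{eq:Yc}
\begin{gathered}
x_{12}=x_{34}-c\,x_{35},\qquad x_{23}=c\,x_{14}-x_{15},\\
x_{15}^2+x_{34}^2+c\,(x_{14}^2+x_{24}^2+x_{25}^2+x_{35}^2)+(1+c)\,x_{45}^2
+\frac{c\,(x_{13}+c\,x_{24}-c\,x_{25})^2}{(1-c)(1+2c)}=0 .
\end{gathered}
\end{equation}
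Let $E_\lambda$ denote the Legendre curve $y^2=x(x-1)(x-\lambda)$. Theorem~\ref{thm:main} follows from the next result.

\begin{thm}\label{thm:family}
Let $k$ be an algebraically closed field of characteristic different from $2$, and let $c\in k$ satisfy $\Delta(c)\ne0$.
\begin{itemize}
\item[(i)] The scheme $Y_c$ is a smooth Gushel--Mukai threefold.
\item[(ii)] If $k=\C$, there is an isogeny of $2$-power degree from a product of ten elliptic curves, each isogenous to $E_{\lambda(c)}$, onto the intermediate Jacobian $\Jac(Y_c)$.
\item[(iii)] If $k=\overline{\F}_p$ with $p\ge5$, there is an isomorphism of $F$-crystals
\[
H^3_{\mathrm{cris}}(Y_c)(1)\cong H^1_{\mathrm{cris}}(E_{\lambda(c)})^{\oplus10}.
\]
\end{itemize}
\end{thm}

In particular, we obtain the following statement over the complex numbers.

\begin{cor}\label{cor:complex}
For every complex elliptic curve $E$, the power $E^{10}$ is isogenous to the intermediate Jacobian of a Gushel--Mukai threefold. Thus these intermediate Jacobians meet infinitely many isogeny classes with complex multiplication.
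\end{cor}

We do not decide the cases $p=2$ and $p=3$; see Remark~\ref{rmk:small}.

\subsection{Methodology}

If the members of a one-parameter family of abelian varieties are isogenous to powers of a varying elliptic curve, then supersingularity is a single condition on the parameter. This idea is used for curves of genus two in \cite{IKO}. The usual source of such families is a large group of automorphisms, as for the pencil of $\mathfrak{A}_5$-invariant cubic threefolds \cite{vGY,Hartlieb}. In our setting the automorphisms need not act on the threefold. By Debarre and Kuznetsov \cite{DK20}, the intermediate Jacobian depends only on a Lagrangian subspace of $\bw3\C^6$, which is shared by Gushel--Mukai varieties of several dimensions. The symmetries of this subspace were exploited in \cite{DM,BW}. Our strategy is as follows.
\begin{itemize}
\item[1.] We write down a family of \textit{Lagrangian subspaces} which are stable under sign changes, and prove that they contain no decomposable vectors. This gives smoothness in every characteristic other than $2$.
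\item[2.] Each subspace defines the threefold $Y_c$ and also a \textit{fivefold} $X_c$, cut out by a diagonal quadric. The sign changes act on $X_c$ and split its intermediate Jacobian into ten elliptic curves.
\item[3.] We identify these elliptic curves using the \textit{discriminant of a net of quadrics}, in the spirit of Beauville \cite{Beauville}.
\item[4.] We transfer the result to $Y_c$, and reduce modulo $p$ using \textit{Fontaine--Laffaille theory}.
\end{itemize}
No computer calculations are needed.

\subsection{Outline}
Section~\ref{sec:GM} contains the definitions and the construction of Gushel--Mukai varieties from Lagrangian subspaces. In Section~\ref{sec:tools} we gather the results used to compare and compute their cohomology groups. In Section~\ref{sec:explicit} we construct $X_c$ and $Y_c$, and in Section~\ref{sec:jac} we determine the intermediate Jacobian of $X_c$. The results stated above are proved in Section~\ref{sec:proof}.

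\section{Gushel--Mukai varieties}\label{sec:GM}

From now on, $k$ is an algebraically closed field of characteristic different from $2$, possibly zero, and $V_n$ denotes a $k$-vector space of dimension $n$.

\subsection{Intermediate Jacobians}

\begin{defn}
A \textit{Gushel--Mukai variety} of dimension $n\in\{3,4,5\}$ is a smooth $n$-dimensional scheme-theoretic intersection of $\Gr(2,V_5)\subset\PP(\bw2V_5)$ with $5-n$ hyperplanes and one quadric.
\end{defn}

These are called \textit{ordinary} Gushel--Mukai varieties in \cite{DK18}. We omit the adjective because of its other meaning in characteristic $p$.

\begin{prop}[Debarre--Kuznetsov {\cite[Section 3]{DK19}}]\label{prop:hodge}
Let $X$ be a complex Gushel--Mukai variety of dimension $n=2m+1\in\{3,5\}$. The integral cohomology of $X$ is torsion-free, and in degrees less than $n$ it is isomorphic, by restriction, to that of $\Gr(2,V_5)$. The non-zero Hodge numbers of $H^n(X)$ are $h^{m+1,m}=h^{m,m+1}=10$.
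\end{prop}

Hence there is a principally polarised abelian variety $\Jac(X)$ of dimension $10$, the \textit{intermediate Jacobian}, with $H^1(\Jac(X),\Z)=H^n(X,\Z(m))$ as Hodge structures.

\subsection{Superspecial threefolds}\label{ss:superspecial}
Suppose that $k$ has characteristic $p>0$. We write $H^i_{\mathrm{cris}}$ for crystalline cohomology over $W(k)$. If $M$ is a free $F$-crystal whose Frobenius $F$ is divisible by $p$, then $M(1)$ denotes the module $M$ with Frobenius $p^{-1}F$.

\begin{defn}
A Gushel--Mukai threefold $Y$ over $k$ is \textit{superspecial} if $H^3_{\mathrm{cris}}(Y)$ is free, its Frobenius is divisible by $p$, and $H^3_{\mathrm{cris}}(Y)(1)\cong H^1_{\mathrm{cris}}(E)^{\oplus10}$ for a supersingular elliptic curve $E$.
\end{defn}

By Proposition~\ref{prop:reduction} below, for $p\ge5$ this can be tested on the reduction of the intermediate Jacobian of a lift of $Y$.

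\subsection{Lagrangian subspaces}\label{ss:lagrangian}
We recall a construction from \cite[Section 3]{DK18}. The wedge product is a symplectic form on $\bw3V_6$. Let $A\subset\bw3V_6$ be a Lagrangian subspace and $V_5\subset V_6$ a hyperplane, and set
\[
N=A\cap\bw3V_5,\qquad d(A,V_5)=\dim N .
\]
We fix $e\in V_6\setminus V_5$ and an isomorphism $\bw5V_5\cong k$, so that $\bw3V_5$ is dual to $\bw2V_5$. Every element of $A$ can be written uniquely as $e\wedge\eta+\xi$ with $\eta\in\bw2V_5$ and $\xi\in\bw3V_5$. Let $L\subset\bw2V_5$ be the space of all $\eta$ which occur. Since $A$ is isotropic, any two of its elements satisfy $\eta\wedge\xi'=\eta'\wedge\xi$. Comparing dimensions gives $L=N^\perp$, and $q(\eta)=\eta\wedge\xi$ is a well-defined quadratic form on $L$. We define
\[
X(A,V_5)=\Gr(2,V_5)\cap\PP(L)\cap\{q=0\}.
\]
An element of $\bw3V_6$ is \textit{decomposable} if it is non-zero and of the form $v_1\wedge v_2\wedge v_3$. In characteristic zero the following criterion is part of \cite[Theorem 3.16]{DK18}. We give a proof since we also need it in positive characteristic.

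\begin{lem}\label{lem:smooth}
Suppose that $A$ contains no decomposable vectors and that $d=d(A,V_5)\le2$. Then $X(A,V_5)$ is a Gushel--Mukai variety of dimension $5-d$.
\end{lem}

\begin{proof}
Extend $q$ to a quadratic form on $\bw2V_5$. Then $X(A,V_5)$ is cut out in the smooth projective sixfold $\Gr(2,V_5)$ by $q$ and a basis of $N$. In particular it is non-empty, and it suffices to show that these $d+1$ equations have independent differentials at each of its points $\eta=v_1\wedge v_2$.

Write the differential of $q$ at $\eta$ as $2\xi$, with $\xi\in\bw3V_5$. Its restriction to $L$ determines $\xi$ modulo $L^\perp=N$, and so $e\wedge\eta+\xi\in A$. The tangent space to the affine cone over $\Gr(2,V_5)$ at $\eta$ is $\langle v_1,v_2\rangle\wedge V_5$. Suppose that $\xi'=t\xi+\nu$ vanishes on this space for some non-zero pair $(t,\nu)\in k\oplus N$. Then $\xi'\wedge v_1=\xi'\wedge v_2=0$, so $\xi'=\eta\wedge v$ for some $v\in V_5$. Therefore
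\[
t(e\wedge\eta+\xi)+\nu=v_1\wedge v_2\wedge(te+v).
\]
The left-hand side is a non-zero element of $A$, which is a contradiction.
\end{proof}

\section{Comparison Tools}\label{sec:tools}

\subsection{Threefolds and fivefolds}

\begin{thm}[Debarre--Kuznetsov {\cite[Theorem 1.1]{DK20}}]\label{thm:DK}
Let $A\subset\bw3\C^6$ be a general Lagrangian subspace. There is a principally polarised abelian variety, depending only on $A$, which is isomorphic to $\Jac(X(A,V_5))$ for every hyperplane $V_5$ with $d(A,V_5)\in\{0,2\}$.
\end{thm}

Here \textit{general} means outside an explicit divisor in the Lagrangian Grassmannian. We need the conclusion for a special $A$, and it follows by continuity; see also \cite[Section 6]{DK20}.

\begin{cor}\label{cor:partners}
Let $A\subset\bw3\C^6$ be a Lagrangian subspace without decomposable vectors, and let $V_5,V_5'$ be hyperplanes with $d(A,V_5)=0$ and $d(A,V_5')=2$. Then
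\[
\Jac(X(A,V_5))\cong\Jac(X(A,V_5')).
\]
\end{cor}

\begin{proof}
Let $\mathcal{T}$ be the variety of all such triples $(A,V_5,V_5')$. It is open in the space obtained by choosing $V_5$ and $V_5'$, then a two-dimensional subspace of $\bw3V_5'$, and then a Lagrangian subspace containing it. Thus $\mathcal{T}$ is smooth and irreducible. It dominates the Lagrangian Grassmannian, since for general $A$ the hyperplanes with $d(A,V_5')=2$ form a surface, by work of O'Grady (see \cite[Appendix B]{DK18}). By Lemma~\ref{lem:smooth}, the two intermediate Jacobians define holomorphic maps $\mathcal{T}\to\mathcal{A}_{10}(\C)$. These agree on a dense open subset by Theorem~\ref{thm:DK}, and hence everywhere.
\end{proof}

\subsection{Reduction modulo $p$}\label{ss:reduction}
In this subsection $p\ge5$, $W$ is the ring of Witt vectors of a finite field of characteristic $p$, and $K$ is its fraction field. We fix an isomorphism $\overline K\cong\C$.

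\begin{thm}[Fontaine--Messing \cite{FM}, Fontaine--Laffaille {\cite[Section 9]{FL}}]\label{thm:FM}
\leavevmode
\begin{itemize}
\item[(i)] Let $\mathcal{Y}$ be smooth and proper of relative dimension $3$ over $W$, and suppose that the group $H^3_{\text{\'et}}(\mathcal{Y}_{\overline K},\Z_p)$ is torsion-free. Then the third crystalline cohomology group of the special fibre is free. With its Hodge filtration it is a strongly divisible module, whose associated Galois lattice is $H^3_{\text{\'et}}(\mathcal{Y}_{\overline K},\Z_p)$.
\item[(ii)] A free strongly divisible module whose filtration has jumps in $\{0,1\}$ is the contravariant Dieudonn\'e module of a $p$-divisible group $\mathcal{G}$ over $W$, and its associated Galois lattice is dual to the Tate module of $\mathcal{G}$.
\end{itemize}
\end{thm}

The assumption on $p$ enters in (i), which requires the cohomological degree to be at most $p-2$.

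\begin{prop}\label{prop:reduction}
Let $\mathcal{Y}$ be a smooth projective $W$-scheme such that $Y=\mathcal{Y}_\C$ is a Gushel--Mukai threefold, and let $Y_0$ be its geometric special fibre. Suppose that $J=\Jac(Y)$ has a model over a finite extension of $K$ with good reduction, with geometric special fibre $J_0$. Then $H^3_{\mathrm{cris}}(Y_0)$ is free, its Frobenius is divisible by $p$, and
\[
H^3_{\mathrm{cris}}(Y_0)(1)\cong H^1_{\mathrm{cris}}(J_0).
\]
\end{prop}

\begin{proof}
Since $Y$ is Fano, we have $\mathrm{CH}_0(Y)=\Z$. By Bloch and Srinivas \cite[Theorem 1]{BS}, the Abel--Jacobi map from algebraically trivial $1$-cycles on $Y$ to $J$ is then surjective. Hence there are a smooth projective curve $C$, possibly disconnected, and a codimension $2$ cycle $\gamma$ on $C\times Y$ such that the induced morphism $a\colon C\to J$ is injective on $H^1$. Under the identification
\begin{equation}\label{eq:ident}
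H^1(J,\Z_p)=H^3(Y,\Z_p(1)),
\end{equation}
the maps $a^*$ and $\gamma^*$ to $H^1(C,\Z_p)$ agree up to sign. Choose a finite extension $K'$ of $K$ over which $C$, $\gamma$, $J$ and $a$ are defined, and such that $J$ extends to an abelian scheme $\mathcal{J}$ over $\mathcal{O}_{K'}$. Both $a^*$ and $\gamma^*$ are injective and equivariant for $\mathrm{Gal}(\overline K/K')$, so \eqref{eq:ident} is equivariant as well.

By Proposition~\ref{prop:hodge}, Theorem~\ref{thm:FM}(i) applies to $\mathcal{Y}$, and the Hodge filtration has jumps in $\{1,2\}$. We may therefore apply Theorem~\ref{thm:FM}(ii) to the Tate twist. This gives a $p$-divisible group $\mathcal{G}$ over $W$ whose Tate module is dual to $H^3(Y,\Z_p(1))$, and whose geometric special fibre has Dieudonn\'e module $H^3_{\mathrm{cris}}(Y_0)(1)$. By \eqref{eq:ident} and Tate's full faithfulness theorem \cite[Theorem 4]{Tate}, we have $\mathcal{G}\otimes\mathcal{O}_{K'}\cong\mathcal{J}[p^\infty]$. Passing to special fibres gives the result.
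\end{proof}

\subsection{Hodge structures modulo Tate classes}\label{ss:classes}
Polarisable rational Hodge structures form a semisimple category, so its Grothendieck ring is free as a group on the simple objects. For a complex variety $Z$ we consider the class
\[
[Z]=\sum_{i,j}(-1)^i\,[\mathrm{gr}^W_jH^i_c(Z,\Q)]
\]
in this ring. It is additive for stratifications and multiplicative for Zariski locally trivial fibrations. We set $\LL=[\mathbb{A}^1]=[\Q(-1)]$ and write $\equiv$ for congruence modulo the subgroup $\Z[\LL,\LL^{-1}]$. Flag varieties, quadrics, and curves with rational components are all $\equiv0$.

If $h$ is an invertible function on $Z$, we write $Z(\sqrt h)$ for the \'etale double cover $y^2=h$ and set $[Z,h]=[Z(\sqrt h)]-[Z]$.

\begin{lem}\label{lem:classes}
Let $Z$ be a complex variety.
\begin{itemize}
\item[(i)] Let $q$ be a quadratic form in $r$ variables with coefficients in $\mathcal{O}(Z)$ and invertible determinant, and let $\mathcal{Q}\subset\PP^{r-1}\times Z$ be its zero locus. Then $[\mathcal{Q}]=[\PP^{r-2}][Z]$ if $r$ is odd, and $[\mathcal{Q}]=[\PP^{r-2}][Z]+\LL^{r/2-1}[Z,\det q]$ if $r$ is even.
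\item[(ii)] If $g$ and $h$ are invertible functions on $Z$, then $[Z(\sqrt g),h]=[Z,h]+[Z,gh]$.
\item[(iii)] If $Z\subset\mathbb{A}^1$ is dense and open, and $h$ is a square times a separable cubic $f$, then $[Z,h]\equiv-[H^1(E)]$, where $E$ is the elliptic curve $y^2=f$.
\end{itemize}
\end{lem}

\begin{proof}
The rational cohomology of a smooth quadric is spanned by the powers of the hyperplane class, together with the difference of the two rulings when $r$ is even. The rulings are parametrised by $Z(\sqrt{\det q})$, so (i) follows from the Leray spectral sequence. For (ii), decompose the cohomology of $Z(\sqrt g,\sqrt h)$ under its Galois group $(\Z/2\Z)^2$. For (iii), note that $Z(\sqrt h)$ is the complement of a finite set in $E$.
\end{proof}

\section{Explicit Lagrangian subspaces}\label{sec:explicit}

\subsection{The fivefolds}
Let $V_6$ have basis $e_1,\dots,e_6$ and let $V_5=\langle e_1,\dots,e_5\rangle$. We abbreviate $e_i\wedge e_j$ to $e_{ij}$, and similarly for longer products. For $1\le i<j\le5$, let $e^{ij}\in\bw3V_5$ be the product of the three remaining basis vectors, with sign chosen so that $e_{ij}\wedge e^{ij}=e_{12345}$.

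We regard $1,\dots,5$ as the vertices of a pentagon, and give weight $1$ to its sides and weight $c\in k$ to its diagonals:
\[
c_{12}=c_{23}=c_{34}=c_{45}=c_{15}=1,\qquad c_{13}=c_{14}=c_{24}=c_{25}=c_{35}=c .
\]
We also set $c_{ji}=c_{ij}$. The ten vectors
\[
\alpha_{ij}=e_6\wedge e_{ij}+c_{ij}\,e^{ij}\qquad(1\le i<j\le5)
\]
are linearly independent and pairwise orthogonal, so they span a Lagrangian subspace $A_c\subset\bw3V_6$. We have $d(A_c,V_5)=0$, and
\[
X_c:=X(A_c,V_5)=\Gr(2,V_5)\cap\Big\{\sum_{i<j}c_{ij}x_{ij}^2=0\Big\}.
\]
For the rest of the paper we write $\lambda=\lambda(c)$, and we note that
\begin{equation}\label{eq:lambda}
1-\lambda=\frac{c^2+3c+1}{c},\qquad \lambda+4=-\frac{(c-1)^2}{c}.
\end{equation}

\subsection{Non-existence of decomposable vectors}

\begin{prop}\label{prop:nodec}
If $c\,(c^2-1)(c^2+3c+1)\ne0$, then $A_c$ contains no decomposable vectors. In particular, $X_c$ is a Gushel--Mukai fivefold.
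\end{prop}

\begin{proof}
Suppose that $\sum x_{ij}\alpha_{ij}=e_6\wedge\eta+\xi$ is decomposable. Then $\eta=\sum x_{ij}e_{ij}$ is non-zero, so this vector has the form $v_1\wedge v_2\wedge(e_6+v)$ with $v_1,v_2,v\in V_5$. Thus $\eta=v_1\wedge v_2$ and $\xi=\eta\wedge v$. Consider the alternating $5\times5$ matrices $M=(x_{ij})$ and $M'=(c_{ij}x_{ij})$. The rows of $M$ span $\langle v_1,v_2\rangle$. The matrix $M'$ represents the form $(u,u')\mapsto u\wedge u'\wedge\xi$, whose kernel contains $v_1$ and $v_2$. Hence both matrices have rank at most $2$, and $MM'=0$.

We read indices modulo $5$ and set $a_i=x_{i+2,i+3}$ and $b_i=x_{i+1,i+4}$. These are the coordinates attached to the sides and to the diagonals of the pentagon. Every identity below remains true when all indices are shifted by the same amount. The Pfaffians of $M$ and $M'$ on the indices $1,2,3,4$ vanish, which gives
\[
a_1a_4-b_2b_3+a_0b_0=0,\qquad a_1a_4-c^2b_2b_3+c\,a_0b_0=0 .
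\]
The $(2,3)$ and $(3,2)$ entries of $MM'$ give
\[
c\,a_4b_2+a_1b_3+c\,b_1b_4=0,\qquad a_4b_2+c\,a_1b_3+c\,b_1b_4=0 .
\]
Since $c\ne1$, we deduce
\begin{gather}
a_0b_0=(1+c)\,b_2b_3,\qquad a_1a_4=-c\,b_2b_3,\label{eq:rel1}\\
(1+c)\,a_1b_3=(1+c)\,a_4b_2=-c\,b_1b_4.\label{eq:rel2}
\end{gather}
Finally, the diagonal entries of $MM'$ give
\begin{equation}\label{eq:rel3}
a_{i-2}^2+a_{i+2}^2+c\,(b_{i-1}^2+b_{i+1}^2)=0\qquad\text{for all }i .
\end{equation}
We distinguish two cases.
\begin{enumerate}
\item Suppose that at least two of the $b_i$ are non-zero. After a shift, $b_2b_3\ne0$ or $b_1b_4\ne0$, and by \eqref{eq:rel2} the second condition implies the first. Then \eqref{eq:rel1} gives $b_0\ne0$ and $a_1\ne0$, and \eqref{eq:rel2} gives $b_1b_4\ne0$. Hence all the $b_i$ are non-zero. Shifting \eqref{eq:rel1}, we find $a_1=(1+c)b_3b_4/b_1$ and $a_4=(1+c)b_1b_2/b_4$. Substituting these in \eqref{eq:rel2} yields
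\[
b_1^2=\lambda b_3^2,\qquad b_4^2=\lambda b_2^2 .
\]
The five shifts of the first identity imply $\lambda^5=1$. The second shifts to $b_3^2=\lambda b_1^2$, so also $\lambda^2=1$. Thus $\lambda=1$, which contradicts \eqref{eq:lambda}.

\item Otherwise, after a shift, $b_1=b_2=b_3=b_4=0$. Taking $i=2,3$ in \eqref{eq:rel3} gives $a_1^2=a_4^2=-a_0^2$, while $a_1a_4=0$ by \eqref{eq:rel1}. Hence $a_0=a_1=a_4=0$. Taking $i=1,4$ gives $a_2^2=a_3^2=-c\,b_0^2$, and $i=0$ gives $a_2^2+a_3^2=0$. As $2c\ne0$, all coordinates vanish, which contradicts $\eta\ne0$.
\end{enumerate}
The last assertion follows from Lemma~\ref{lem:smooth}.
\end{proof}

\subsection{The threefolds}

\begin{prop}\label{prop:threefold}
If $\Delta(c)\ne0$, there is a hyperplane $V_5'\subset V_6$ such that $d(A_c,V_5')=2$ and $X(A_c,V_5')\cong Y_c$.
\end{prop}

\begin{proof}
Choose $\mu\in k$ with $(1+c)\mu^2=1$, and let $V_5'$ be the kernel of $f=e_6^*+\mu(e_4^*+e_5^*)$. We apply the construction of Section~\ref{ss:lagrangian} with $e=e_6$, identifying $V_5'$ with $V_6/ke_6=V_5$. For $\alpha=\sum t_{ij}\alpha_{ij}$, the element $\xi$ is the class of $\alpha$ modulo $e_6$, and $\eta=\sum x_{ij}e_{ij}$ is the class of the contraction of $\alpha$ with $f$. In particular
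\begin{equation}\label{eq:q}
q(\eta)=\sum c_{ij}t_{ij}x_{ij}.
\end{equation}
The map $\alpha\mapsto\eta$ sends $\alpha_{45}$ to $e_{45}$, and acts on the other generators as follows:
\begin{align*}
\alpha_{12}&\mapsto e_{12}+\mu(e_{34}-e_{35}), & \alpha_{34}&\mapsto e_{34}+\mu e_{12}, & \alpha_{35}&\mapsto e_{35}-c\mu e_{12},\\
\alpha_{23}&\mapsto e_{23}+\mu(e_{14}-e_{15}), & \alpha_{14}&\mapsto e_{14}+c\mu e_{23}, & \alpha_{15}&\mapsto e_{15}-\mu e_{23},\\
\alpha_{13}&\mapsto e_{13}-c\mu(e_{24}-e_{25}), & \alpha_{24}&\mapsto e_{24}-c\mu e_{13}, & \alpha_{25}&\mapsto e_{25}+c\mu e_{13}.
\end{align*}
Each row describes a $3\times3$ block. The first two blocks have determinant $1-(1+c)\mu^2=0$ and rank $2$. The third has determinant
\[
\delta=1-2c^2\mu^2=\frac{(1-c)(1+2c)}{1+c}\ne0 .
\]
Hence $d(A_c,V_5')=2$, and the image $L$ is defined by
\[
x_{12}=\mu(x_{34}-c\,x_{35}),\qquad x_{23}=\mu(c\,x_{14}-x_{15}).
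\]
Every $\eta\in L$ has a unique preimage with $t_{12}=t_{23}=0$. It satisfies $t_{ij}=x_{ij}$ for $ij\in\{14,15,34,35,45\}$, and
\[
\delta\,t_{13}=x_{13}+c\mu(x_{24}-x_{25}),\qquad t_{24}=x_{24}+c\mu\,t_{13},\qquad t_{25}=x_{25}-c\mu\,t_{13}.
\]
Substituting in \eqref{eq:q} gives
\[
q=x_{15}^2+x_{34}^2+c\,(x_{14}^2+x_{24}^2+x_{25}^2+x_{35}^2)+x_{45}^2+\frac{c}{\delta}\big(x_{13}+c\mu(x_{24}-x_{25})\big)^2 .
\]
Applying the automorphism $\mathrm{diag}(1,1,1,\mu,\mu)$ of $V_5$ and multiplying $q$ by $\mu^2$, we obtain the equations \eqref{eq:Yc}.
\end{proof}

\section{The intermediate Jacobian of the fivefold}\label{sec:jac}

In this section $k=\C$, we assume that $c\,(c^2-1)(c^2+3c+1)\ne0$, and we write $X=X_c$.

\subsection{Decomposition into elliptic curves}
The group $G=\{\pm1\}^5/\{\pm1\}$ of sign changes of $e_1,\dots,e_5$ acts on $X$. Let $\iota_i$ be the element which changes the sign of $e_i$, so that the $15$ non-trivial elements of $G$ are the $\iota_i$ and the $\iota_i\iota_j$. Let $\chi_{ij}$ be the character by which $G$ acts on $e_{ij}$. These ten characters are distinct.

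\begin{lem}\label{lem:characters}
We have $H^5(X,\Q)=\bigoplus_{i<j}H_{ij}$, where $H_{ij}$ has dimension $2$ and $G$ acts on it by $\chi_{ij}$. Consequently, there are elliptic curves $E_{ij}$ with $H^1(E_{ij},\Q)\cong H_{ij}(2)$ and an isogeny $\prod E_{ij}\to\Jac(X)$ of $2$-power degree.
\end{lem}

\begin{proof}
The group $G$ acts trivially on the cohomology of $\Gr(2,V_5)$. By Proposition~\ref{prop:hodge} and Poincar\'e duality, the cohomology of $X$ outside degree $5$ lies in even degrees, has total dimension $8$, and is fixed by $G$. The Lefschetz fixed point formula therefore gives
\[
\mathrm{tr}(g\mid H^5(X,\Q))=8-e(X^g),
\]
where $e$ is the topological Euler characteristic. The fixed scheme $X^g=X\cap\Gr(2,V_5)^g$ is smooth, and $X$ contains none of the coordinate planes $\langle e_i,e_j\rangle$.

For $g=\iota_i$, the fixed locus in $\Gr(2,V_5)$ is $\PP^3\sqcup\Gr(2,4)$. It meets $X$ in a quadric surface and an intersection of two quadrics in $\PP^5$, so $e(X^g)=4+0$. For $g=\iota_i\iota_j$, the fixed locus is the disjoint union of the point $\langle e_i,e_j\rangle$, a copy of $\PP^2$ and a copy of $\PP^1\times\PP^2$. It meets $X$ in a conic and a divisor of bidegree $(2,2)$, which is a del Pezzo surface of degree $2$. So $e(X^g)=2+10$.

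Thus the traces of $1$, $\iota_i$ and $\iota_i\iota_j$ on $H^5(X,\Q)$ are $20$, $4$ and $-4$. These are the values of $2\sum\chi_{ij}$, which proves the first statement. Each $H_{ij}$ is a Hodge substructure of dimension $2$, and so corresponds to an elliptic curve $E_{ij}\subset\Jac(X)$. The sum of the $G$-eigenlattices in $H_1(\Jac(X),\Z)$ contains $16\,H_1(\Jac(X),\Z)$, which gives the claim about the degree.
\end{proof}

\subsection{A net of quadrics}
To identify the curves $E_{ij}$, we compute the class of the quotient $X/\iota_5$ in the sense of Section~\ref{ss:classes}. Let $V_4=\langle e_1,\dots,e_4\rangle$ and consider the following quadratic forms on $\bw2V_4$:
\[
P=x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23},\qquad R=\sum_{i<j\le4}c_{ij}x_{ij}^2,\qquad R'=\sum_{i<j\le4}c_{i5}c_{j5}x_{ij}^2 .
\]
With one further coordinate $w$, we define
\[
T_0=\{P=R=0\}\subset\PP^5,\qquad T=\{P=R=R'+w^2=0\}\subset\PP^6 .
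\]
Thus $T_0$ is a divisor in $\Gr(2,V_4)$ and $T$ is a double cover of $T_0$.

\begin{lem}\label{lem:quotient}
We have $[X/\iota_5]\equiv\LL\,([T]-[T_0])$.
\end{lem}

\begin{proof}
Let $\sigma(v)=\sum_{i\le4}c_{i5}v_i^2$, and let $\Sigma\subset\PP(V_4)$ be the smooth quadric surface $\sigma=0$. The points of $X$ fixed by $\iota_5$ are the planes containing $e_5$, which form a copy of $\Sigma$, and the planes contained in $V_4$, which form $T_0$.

Every other plane in $V_5$ has the form $\langle v,u+ze_5\rangle$, with $u,v\in V_4$ independent and $z\ne0$. It lies on $X$ if and only if
\[
R(v\wedge u)+z^2\sigma(v)=0,
\]
and $\iota_5$ acts by $z\mapsto-z$. Modulo $\iota_5$, these planes form a $\mathbb{G}_m$-bundle with coordinate $z^2$ over the variety $\mathcal{F}$ of flags $\langle v\rangle\subset\langle u,v\rangle\subset V_4$. Let $\mathcal{F}_\sigma$ and $\mathcal{F}_R$ be the loci in $\mathcal{F}$ where $\sigma(v)=0$ and $R(v\wedge u)=0$ respectively, and let $\mathcal{F}_0$ be their intersection. The equation above has exactly one non-zero solution $z^2$ outside $\mathcal{F}_\sigma\cup\mathcal{F}_R$. It holds identically over $\mathcal{F}_0$, and has no non-zero solution elsewhere. Hence
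\[
[X/\iota_5]=[\Sigma]+[T_0]+\big([\mathcal{F}]-[\mathcal{F}_\sigma]-[\mathcal{F}_R]+[\mathcal{F}_0]\big)+(\LL-1)[\mathcal{F}_0].
\]
Now $\mathcal{F}_\sigma$ is a $\PP^2$-bundle over $\Sigma$ and $\mathcal{F}_R$ is a $\PP^1$-bundle over $T_0$, both Zariski locally trivial. It follows that $[X/\iota_5]\equiv\LL([\mathcal{F}_0]-[T_0])$.

It remains to show that $[\mathcal{F}_0]\equiv[T]$. The fibre of $\mathcal{F}_0\to T_0$ over a plane $U$ is $\PP(U)\cap\Sigma$. The lines on $\Sigma$ are parametrised by two disjoint conics, so the locus $Z\subset T_0$ where $\PP(U)\subset\Sigma$ is a disjoint union of points and conics. The preimages of $Z$ in $\mathcal{F}_0$ and in $T$ are therefore $\equiv0$. Over $T_0\setminus Z$, the map $\mathcal{F}_0\to T_0$ is the double cover obtained by extracting a square root of the determinant of $\sigma|_U$. By the Cauchy--Binet formula this determinant is $R'(v\wedge u)$, so $\mathcal{F}_0$ and $T$ are isomorphic over $T_0\setminus Z$.
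\end{proof}

\begin{lem}\label{lem:net}
We have $[T]-[T_0]\equiv-6\,\LL\,[H^1(E_\lambda)]$.
\end{lem}

\begin{proof}
We compute in two ways the class of
\[
I=\{\,2sP+tR+R'+w^2=0\,\}\subset\PP^6\times\mathbb{A}^2_{s,t}.
\]
Let $C\subset\PP^6$ be the cone $P=R=0$, so that $[C]=1+\LL[T_0]$. The projection $I\to\PP^6$ is an $\mathbb{A}^1$-bundle outside $C$. Its fibre is $\mathbb{A}^2$ over $T$, and is empty over $C\setminus T$. Hence
\begin{equation}\label{eq:I1}
[I]=\LL([\PP^6]-[C])+\LL^2[T]\equiv\LL^2([T]-[T_0]).
\end{equation}

Next we project to $\mathbb{A}^2$. The equation of $I$ is the sum of $w^2$ and three binary forms $\ell_mx^2\pm2s\,xy+\ell_m'y^2$, in the variables $(x_{12},x_{34})$, $(x_{13},x_{24})$ and $(x_{14},x_{23})$ for $m=1,2,3$. Their coefficients are
\[
\ell_1=\ell_1'=t+c,\qquad \ell_2=\ell_2'=c\,(t+1),\qquad \ell_3=ct+1,\qquad \ell_3'=t+c^2 .
\]
The $m$th form has determinant $D_m-s^2$, where $D_m=\ell_m\ell_m'$. We compute
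\begin{align*}
D_1-D_2&=(1-c^2)\,t\,(t-r_{12}), & r_{12}&=-2c/(1+c),\\
D_1-D_3&=(1-c)\,t\,(t-r_{13}), & r_{13}&=1-c-c^2,\\
D_2-D_3&=c\,(c-1)\,t\,(t-r_{23}), & r_{23}&=(c^2-c-1)/c .
\end{align*}
Let $B$ be the dense open subset of the $t$-line on which these three differences and all the $\ell_m,\ell_m'$ are invertible. Let $\Gamma_m=B(\sqrt{D_m})\subset\mathbb{A}^2$ be the curve $s^2=D_m$ over $B$, and set $h_m=\prod_{n\ne m}(D_n-D_m)$.

The fibres of $I\to\mathbb{A}^2$ have rank $7$ outside the union of lines and conics given by $\prod(D_m-s^2)=0$. By Lemma~\ref{lem:classes}(i), this open part of $I$ is $\equiv0$. The degenerate locus is the disjoint union of $\Gamma_1,\Gamma_2,\Gamma_3$ and a finite set, and the fibres over the finite set are also $\equiv0$. Over $\Gamma_m$, the $m$th binary form is $\ell_m(x\pm sy/\ell_m)^2$. So there $I$ is the cone over a family of quadrics of rank $6$ and determinant $\ell_mh_m$. Applying Lemma~\ref{lem:classes}(i) and (ii), we obtain
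\begin{equation}\label{eq:I2}
[I]\equiv\LL^3\sum_{m=1}^3[\Gamma_m,\ell_mh_m]=\LL^3\sum_{m=1}^3\big([B,\ell_mh_m]+[B,\ell_m'h_m]\big).
\end{equation}
Each of the six polynomials $\ell_mh_m$ and $\ell_m'h_m$ is $t^2$ times a cubic. The roots $\rho_0,\rho_1,\rho_2$ of these cubics are listed in Table~\ref{tab:cubics}. In every row we have $\rho_1\ne\rho_0$ and
\[
\frac{\rho_2-\rho_0}{\rho_1-\rho_0}=-\frac{(1+c)^2}{c}=\lambda .
\]
Since $\lambda\ne0,1$, each cubic is separable and defines an elliptic curve isomorphic to $E_\lambda$. Lemma~\ref{lem:classes}(iii) and \eqref{eq:I2} now give $[I]\equiv-6\LL^3[H^1(E_\lambda)]$, and we conclude by comparing with \eqref{eq:I1}.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Polynomial & $(\rho_0,\rho_1,\rho_2)$ & $\rho_1-\rho_0$ & $\rho_2-\rho_0$\\
\hline
$\ell_1h_1=\ell_1'h_1$ & $(-c,\ r_{12},\ r_{13})$ & $c(c-1)/(c+1)$ & $1-c^2$\\
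\hline
$\ell_2h_2=\ell_2'h_2$ & $(-1,\ r_{12},\ r_{23})$ & $(1-c)/(1+c)$ & $(c^2-1)/c$\\
\hline
$\ell_3h_3$ & $(-1/c,\ r_{23},\ r_{13})$ & $c-1$ & $(1-c)(1+c)^2/c$\\
\hline
$\ell_3'h_3$ & $(-c^2,\ r_{13},\ r_{23})$ & $1-c$ & $(c-1)(1+c)^2/c$\\
\hline
\end{tabular}
\medskip
\caption{The six cubics arising from the net of quadrics.}
\label{tab:cubics}
\end{table}

\begin{prop}\label{prop:jac}
Each of the ten elliptic curves $E_{ij}$ is isogenous to $E_\lambda$.
\end{prop}

\begin{proof}
The rational cohomology of $X/\iota_5$ is the $\iota_5$-invariant part of that of $X$, and outside degree $5$ it is a sum of Tate structures. Since $\chi_{ij}(\iota_5)=1$ exactly when $i,j\le4$, Lemmas~\ref{lem:characters}, \ref{lem:quotient} and \ref{lem:net} give
\[
\sum_{i<j\le4}[H_{ij}]\equiv-[X/\iota_5]\equiv6\,[H^1(E_\lambda)(-2)].
\]
The Hodge structures $H_{ij}$ and $H^1(E_\lambda)(-2)$ are simple and of odd weight. Hence $H_{ij}\cong H^1(E_\lambda)(-2)$ for $i<j\le4$, that is, $E_{ij}$ is isogenous to $E_\lambda$. The cyclic permutation of $e_1,\dots,e_5$ is an automorphism of $X$ which permutes the spaces $H_{ij}$ accordingly. Every pair of indices can be moved into $\{1,2,3,4\}$ by one of its powers, and the result follows.
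\end{proof}

\begin{remark}\label{rmk:orbits}
The symmetries of the pentagon have two orbits on the curves $E_{ij}$, given by the sides and the diagonals. By themselves they would leave two supersingularity conditions on the single parameter $c$. Table~\ref{tab:cubics} shows that the two conditions coincide, and this is what allows us to treat all primes $p\ge5$ with one family.
\end{remark}

\section{Superspecial threefolds in characteristic $p\ge5$}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Part (i) follows from Propositions~\ref{prop:nodec} and \ref{prop:threefold} and Lemma~\ref{lem:smooth}. If $k=\C$, then $\Jac(Y_c)\cong\Jac(X_c)$ by Corollary~\ref{cor:partners}, so part (ii) follows from Lemma~\ref{lem:characters} and Proposition~\ref{prop:jac}.

For (iii), choose a finite field containing $c$, and let $W$, $K$ and $\overline K\cong\C$ be as in Section~\ref{ss:reduction}. Let $\tilde c\in W$ be a lift of $c$. Then $\Delta(\tilde c)$ is a unit, so the equations \eqref{eq:Yc} with parameter $\tilde c$ define a closed subscheme $\mathcal{Y}\subset\Gr(2,5)_W$. It is cut out by three equations, and by (i) its geometric fibres are smooth of codimension $3$. Hence $\mathcal{Y}$ is smooth over $W$.

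By \eqref{eq:lambda}, both $\lambda(\tilde c)$ and $1-\lambda(\tilde c)$ are units, so $E_{\lambda(\tilde c)}$ has good reduction with special fibre $E_{\lambda(c)}$. By (ii), there is an isogeny $\prod E_{ij}\to J=\Jac(\mathcal{Y}_\C)$ of $2$-power degree, with each $E_{ij}$ isogenous to $E_{\lambda(\tilde c)}$. All of these abelian varieties and isogenies are defined over a finite extension of $K$. Good reduction is invariant under isogeny, so the $E_{ij}$ and $J$ have good reduction over this extension. Write $E_{ij,0}$ and $J_0$ for their geometric special fibres.

As $p$ is odd, the isogeny induces an isomorphism $\prod E_{ij,0}[p^\infty]\cong J_0[p^\infty]$. Each $E_{ij,0}$ is isogenous to $E_{\lambda(c)}$, and the $p$-divisible group of an elliptic curve over $\overline{\F}_p$ depends only on whether the curve is ordinary or supersingular. Thus $J_0[p^\infty]\cong E_{\lambda(c)}[p^\infty]^{10}$, and Proposition~\ref{prop:reduction} gives
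\[
H^3_{\mathrm{cris}}(Y_c)(1)\cong H^1_{\mathrm{cris}}(J_0)\cong H^1_{\mathrm{cris}}(E_{\lambda(c)})^{\oplus10}. \qedhere
\]
\end{proof}

It remains to see which Legendre parameters occur in the family.

\begin{lem}\label{lem:parameter}
For every $\lambda_0\in k\setminus\{0,1,-4\}$ there is an element $c\in k$ with $\Delta(c)\ne0$ and $\lambda(c)=\lambda_0$.
\end{lem}

\begin{proof}
The two roots of $(1+c)^2+\lambda_0c=0$ have product $1$, so they are non-zero and satisfy $\lambda(c)=\lambda_0$. Since $\lambda_0\ne0$, neither equals $-1$. By \eqref{eq:lambda}, neither equals $1$ or is a root of $c^2+3c+1$. In particular the two roots are distinct, and so one of them differs from $-1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Deuring and Igusa, there are exactly $(p-1)/2$ values $\lambda_0\in\overline{\F}_p\setminus\{0,1\}$ for which $E_{\lambda_0}$ is supersingular \cite[Theorem V.4.1]{Silverman}. Since $p\ge5$, at least one of them differs from $-4$. Choose $c$ as in Lemma~\ref{lem:parameter}. By Theorem~\ref{thm:family}(i) and (iii), $Y_c$ is a superspecial Gushel--Mukai threefold.
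\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complex}]
Write $E\cong E_{\lambda_0}$. Replacing $\lambda_0$ by $1-\lambda_0$ if necessary, we may assume that $\lambda_0\ne-4$. Lemma~\ref{lem:parameter} and Theorem~\ref{thm:family}(ii) then give the first statement. The second follows by letting $E$ have complex multiplication by distinct imaginary quadratic fields.
\end{proof}

\begin{remark}\label{rmk:small}
For $p=3$ the only supersingular Legendre parameter is $-1=-4$. It corresponds to the excluded value $c=1$, and moreover Theorem~\ref{thm:FM}(i) is not available. For $p=2$ the sign changes are trivial and the quadric defining $X_c$ is a square. We do not know whether superspecial Gushel--Mukai threefolds exist in these two characteristics.
\end{remark}

\end{document}
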